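# Homotopic renormalization of the BFV operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yan quantized topological quantum mechanics in the BV-BFV formalism using Costello's homotopic renormalization. We extend their theorem to field theories of any dimension that are topological normal to the boundary, allowing arbitrary local interactions and counterterms. The BFV operator becomes the Weyl quantization of a scale-dependent charge with its own flow equation. We show that these charges classify the BV quantizations near the boundary. On every compact manifold, the modified quantum master equation is solvable exactly when the quantum master equation holds in the bulk, and the solution is then unique up to a contractible choice. This covers non-abelian Chern–Simons theory in the holomorphic polarization, to all orders.

## 1 Introduction

The BV-BFV formalism of Cattaneo, Mnev and Reshetikhin [CMR] describes a gauge theory on a manifold with boundary by a state and a square-zero boundary operator, the BFV operator. They are related by the modified quantum master equation (mQME). On closed manifolds, Costello's homotopic renormalization [C1, C2] gives a meaning to the ordinary quantum master equation (QME), even when Feynman integrals diverge.

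Wang and Yan [WY] combined the two frameworks for topological quantum mechanics. On $\mathbb R_{\ge0}$, with bulk interaction $I^\partial$ and boundary interaction $J^\partial$, they proved that the mQME holds if and only if
$$I^\partial\star I^\partial=0,\qquad H^\partial=-e^{J^\partial/\hbar}\star I^\partial\star e^{-J^\partial/\hbar},$$
where $H^\partial$ is the Weyl symbol of the BFV operator. In higher dimensions the boundary phase space is infinite dimensional, and the Moyal product $\star$ of local functionals is undefined. They left open how to renormalize the BFV operator in that case. We solve this problem for theories that are topological normal to the boundary [BY, R].

### 1.1 Main results

Let $M$ be compact with boundary $\Sigma$. Let $V$ be the space of boundary fields and $L\subset V$ a polarization, as in Section 2.1. A *renormalized BFV charge* is a family $H$ of functionals on $V$, depending on a scale $t$ and becoming local as $t\to0$, such that
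$$DH+\hbar^{-1}H\star H=0 .$$
Here $\star$ is built from the heat kernel of $\Sigma$, and $D$ is the sum of the free differential and the de Rham differential in $t$. We prove the following.

- **Explicit solutions (Theorem 3.4).** On $\mathbb R_{\ge0}\times\Sigma$, the state generated by a bulk vertex $I$ and a boundary vertex $g=\exp_\star(J/\hbar)$ satisfies the mQME with charge $H$ if and only if
$$DI+\hbar^{-1}I\star I=0,\qquad H=g\star I\star g^{-1}-\hbar\,Dg\star g^{-1}.$$
- **Classification (Theorem 3.6).** The space of renormalized BFV charges is homotopy equivalent to the space of all BV quantizations near $\{0\}\times\Sigma\subset\mathbb R\times\Sigma$.
- **Existence and uniqueness (Theorem 4.1).** An effective interaction on $M$ can be completed by boundary terms to a solution of the mQME if and only if it satisfies the QME in the bulk. The space of completions is contractible. For a theory quantized near $M$, the charge is the one given by the classification. It can be chosen to have the classical BFV interaction as its classical limit (Proposition 4.2).
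- **Boundary conditions (Theorem 5.1).** The bulk theory has a BV quantization with boundary condition $L$ if and only if its charge is conjugate to one whose normal-ordered symbol vanishes on $L$.

When $\Sigma$ is a point, the first statement is the formula of [WY]; see Remark 3.5. Unlike [WY], we do not assume that $L$ has a complement preserved by the differential.

#### Comparison with earlier work

Configuration space integrals give the mQME for BF-like theories [CMR] and for anomaly-free, unimodular split AKSZ models [CMoW]. Chern–Simons theory in complex polarizations is treated on cylinders in [CMnW]. Heat kernel renormalization with a fixed boundary condition is developed in [A, R], and [R] names the comparison with BV-BFV quantization as a goal. Rejzner and Schiavina [RS] construct a renormalized BFV operator in Lorentzian perturbative algebraic QFT with a smoothened boundary. They match it with the ansatz of [CMR] at leading order in abelian Yang–Mills theory. Here the boundary is sharp, and the operator is identified to all orders.

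#### The scope of the hypotheses

We assume that the boundary complex is elliptic. Some such hypothesis is necessary for any homotopic regularization of the Moyal product. Indeed, suppose a smoothing cochain map $R$ on $V$ is homotopic to the identity. It is compact on the cocycles, so there $1-R$ has range of finite codimension. This range consists of coboundaries, so $H^\bullet(V)$ is finite dimensional. Theories such as four-dimensional Yang–Mills theory are therefore outside this scheme. We do not treat gluing or corners.

### 1.2 Organization of the paper

Section 2 contains the estimates and constructs the BFV operator. Section 3 treats the half-cylinder, and Section 4 treats compact manifolds. Section 5 returns to BV quantization with a boundary condition.

**Convention.**

- We work over $\mathbb R$ or $\mathbb C$, with Koszul signs and completed tensor products. The algebra of formal functionals on $V$ is $\mathcal O(V)$. Functionals are evaluated on degree $0$ fields with coefficients in an auxiliary graded commutative algebra.
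- For $c=\sum a\otimes b$, put $\partial_c^\times=\sum\partial_a\otimes\partial_b$. If $c$ is symmetric, put $\partial_c=\frac12\sum\partial_a\partial_b$. The flip of tensor factors is $\sigma$, and multiplication is $m$.
- Kernels and functionals are differential forms $F=F_t+dt\,F'_t$ in the scale $t\in(0,1]$; compare [WW, JPZ]. We call $F$ **strict** if $F'=0$. Degrees are total degrees, and $D=d_t+Q$. Thus $[D,\partial_c]=\partial_{Dc}$.
- Functionals are taken modulo constants. For an exponential $\psi$, an equation $X\psi=0$ means that $\psi^{-1}X\psi$ does not depend on the fields. For degree reasons, the master equations at each fixed scale then hold exactly.
- A term of order $\hbar^j$ with $n\ge1$ fields has **weight** $3j+n-2$. The weight of a connected graph is the sum of the weights of its vertices plus its number of loops.

## 2 Analytic and Algebraic Preliminaries

### 2.1 Free theories and polarizations

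A free theory $(\mathcal E,Q,\omega,Q^{GF})$ on $M$ consists of:

- the space $\mathcal E$ of sections of a graded vector bundle of finite rank;
- a skew pairing $\omega$ of degree $-1$, given by integrating a fibrewise nondegenerate pairing;
- a formally skew-adjoint differential operator $Q$ of degree $1$, with $Q^2=0$;
- a formally self-adjoint differential operator $Q^{GF}$ of degree $-1$, such that $\square=[Q,Q^{GF}]$ is a generalized Laplacian.

We assume that the theory is **topological normal to the boundary**. This means that on a collar $[0,1]\times\Sigma$, with normal coordinate $x$,
$$\mathcal E=\Omega^\bullet([0,1])\otimes V,\quad Q=d+Q_\partial,\quad Q^{GF}=d^*+Q^{GF}_\partial,\quad\omega=\textstyle\int\omega^\partial .$$
Here $(V,Q_\partial,\omega^\partial,Q^{GF}_\partial)$ are data of the same kind on $\Sigma$, except that $\omega^\partial$ has degree $0$. The theory extends to $\widehat M=M\cup\big((-\infty,0]\times\Sigma\big)$.

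A **polarization** is the space $L\subset V$ of sections of a Lagrangian subbundle, preserved by $Q_\partial$ and $Q_\partial^{GF}$. Let $\pi:\mathcal E\to V$ be restriction to $\Sigma$, and put
$$L'=V/L,\qquad\mathcal E_L=\pi^{-1}(L),\qquad\alpha(l',l)=\omega^\partial(l',l).$$

In the bulk and on the boundary, the operator
$$R_s=e^{-s\square}-\tfrac12\,ds\,\big(Q^{GF}e^{-s\square}+e^{-s\square}Q^{GF}\big)\tag{2.1}$$
is self-adjoint and commutes with $d_s+Q$. We reserve the letter $R$ for $R_t$ acting on $V$, $L$ or $L'$. On each of these spaces $e^{-t\square}$ has dense range, because the transposed semigroup is analytic and hence injective.

We use the following form of the heat kernel expansion [BGV, Chapter 2]. Up to terms vanishing to infinite order at $s=0$, the kernel of $e^{-s\square}$ in dimension $d$ is supported near the diagonal and depends locally on $\square$. In charts it has the form
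$$s^{-d/2}\,a\big(\sqrt s,\,z,\,(z-z')/\sqrt s\big),\tag{2.2}$$
with $a$ smooth and Schwartz in its last argument. This form is preserved by $s\partial_s$ and by any vector field acting simultaneously on $z$ and $z'$.

### 2.2 Asymptotically local functionals

Fix metrics and connections of product form on the collar, with the connections preserving $L$. Call a bulk vector field *admissible* if it has the form $b(x)\partial_x+w$ on the collar or cylinder, where $w$ is a vector field on $\Sigma$. When $\Sigma$ is the boundary, we also require $b(0)=0$. On $\Sigma$ every vector field is admissible.

An admissible $v$ acts by $\nabla_v$ on fields, and by the Leibniz rule on kernels and functionals. Below, $W$ denotes any word in these operators and $t\partial_t$.

An $n$-linear functional is a distribution in $n$ points, some of which may be constrained to $\Sigma$. Let $\rho$ be the diameter of the set of these points, with distances truncated at $1$. Let $\rho_\partial$ be $\rho$ plus the distance from this set to $\Sigma$. Put
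$$\|f\|_{N,k,t}=\max_{j\le N}\ \sup\ (1+\rho/\sqrt t)^{-k}\,|\nabla^jf| .$$

**Definition 2.1.** A smooth family $F_t$ of $n$-linear functionals is **asymptotically local** if there is an $N$ such that, for all $W$ and $k$,
$$|WF_t(f)|\lesssim t^{-N}\|f\|_{N,k,t}.\tag{2.3}$$
It is **concentrated on the boundary** if this holds with $\rho_\partial$ in place of $\rho$. On noncompact manifolds we also require support in a fixed compact set.

We write $\mathcal A$ for the series of positive weight whose coefficients, including their $dt$-components, are asymptotically local. We write $\mathcal A_\partial\subset\mathcal A$ for those concentrated on the boundary. An asymptotically local term with an argument in $L'$ is automatically concentrated on the boundary.

A family is **negligible** on an open set if, for arguments supported there, (2.3) holds with every power of $t$ in place of $t^{-N}$. **Germs** along a compact set are families modulo those negligible near that set, taken in each weight.

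A family $\kappa_t$ of smooth two-point kernels is **regular** if for each $j$ there is an $N$ such that, for all $W$ and $k$,
$$|\nabla^jW\kappa_t|\lesssim t^{-N}(1+\rho/\sqrt t)^{-k}.$$
Boundary concentration and negligibility of kernels are defined in the same way as for functionals. By (2.2), heat kernels are regular.

**Lemma 2.2.**

(a) *A connected graph with asymptotically local vertices and regular edges is asymptotically local. It is concentrated on the boundary, or negligible near a compact set, if one of its vertices or edges is.*

(b) *Composition with a differential operator preserves these classes. On a closed manifold, composition with $R_{ut}$ preserves asymptotically local families and regular kernels, uniformly in $u\in[0,1]$. In particular, substitution of $R$ is homotopic to the identity on $(\mathcal A,D)$.*

**Proof.** (a) Distribute $W$ over the vertices and edges by the Leibniz rule, and apply (2.3) at one vertex after another. The number of derivatives and the power of $t$ that are lost do not depend on $W$ or $k$. Each vertex and edge contributes a factor $(1+\rho/\sqrt t)^{-k}$ in its own points. Since the graph is connected, the product is at most the same factor in all the points. The last assertion follows from the same estimate.

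(b) Commutators with $\nabla_v$ do not raise the order of a differential operator. By (2.2), $e^{-s\square}$ and its iterated commutators with $s\partial_s$ and covariant derivatives have kernels bounded by multiples of $s^{-d/2}(1+\rho/\sqrt s)^{-k}$.

For $s\le t$, moving one point by a distance $r$ changes $1+\rho/\sqrt t$ by a factor at most $1+r/\sqrt s$. So these operators are uniformly bounded for $\|\cdot\|_{0,k,t}$, for each $k\in\mathbb Z$. Commuting derivatives through them gives the bounds for $\|\cdot\|_{N,k,t}$.

For the homotopy, substitute $R_{ut}$, with $ds=u\,dt+t\,du$, and integrate over $u$. ∎

The next lemma supplies the counterterms. Its proof is the Taylor subtraction of the flow equation method [P]. A *boundary local functional* is an integral over $\Sigma$ of a polydifferential expression, which may contain normal derivatives.

**Lemma 2.3.** *On strict families, $\partial_t$ is surjective*

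(a) *in $\mathcal A$ on a manifold without boundary, with kernel the local functionals;*

(b) *in $\mathcal A_\partial$, with kernel the boundary local functionals.*

*The same holds for germs. In each case the kernel, with differential $Q$, therefore includes quasi-isomorphically into the complex of all families, with differential $D$.*

**Proof.** Let $Z$ be the small diagonal of the manifold in case (a), and of $\Sigma$ in case (b). In case (b), read $\rho_\partial$ for $\rho$. Retract a neighbourhood of $Z$ onto $Z$ using the first point, projected to $\Sigma$ in case (b). Call this retraction $r$. It commutes with admissible flows.

Patch the Taylor polynomials of order $p$ in product charts. This gives an operator
$$(Yf)(z)=B(z)\,(j^pf)(r(z)),$$
with $B$ smooth and supported near $Z$, such that $f-Yf=O(\rho^{p+1})$. Using frames adapted to $L$, we may assume that $Y$ preserves the boundary conditions. Iterated commutators of $Y$ with admissible $\nabla_v$ have the same form, with the same $p$. Hence, if $F$ satisfies (2.3), so does $\int_1^tF_\tau Y\,d\tau$, with a larger $N$.

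Let $Y'$ be $1-Y$ or one of its iterated commutators. Admissible vector fields are tangent to $Z$, so $Y'f=O(\rho^{p+1})$. For $p\ge N$ and $\tau\le t$, Taylor's theorem gives
$$\|Y'f\|_{N,\,k+p+1,\,\tau}\lesssim\tau^{(p+1-N)/2}\,\|f\|_{2p+1,\,k,\,t}.$$
Take $p=3N$. Then
$$G_t=\int_0^tF_\tau(1-Y)\,d\tau+\int_1^tF_\tau Y\,d\tau$$
converges, and satisfies an estimate (2.3) for all words in the $\nabla_v$. Words containing $t\partial_t$ are handled by $\partial_tG=F$. Symmetrizing $G$ proves surjectivity.

Suppose $F$ is independent of $t$. Letting $t\to0$ in (2.3) shows that $F$ is supported on $Z$. Locally it is a finite sum of transverse derivatives with distributional coefficients on $Z$. By (2.3), all derivatives of these coefficients have bounded order, so the coefficients are smooth. Conversely, local functionals satisfy (2.3), by integration by parts.

Surjectivity passes to germs. If $\partial_tF$ is negligible on an open set, then there $F$ differs negligibly from $\lim_{t\to0}F_t$. This limit is local by the preceding paragraph. ∎

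A multilinear functional has *smooth first derivative* if fixing all arguments but one leaves a smooth distribution.

**Corollary 2.4.** *On a manifold without boundary, let $G_t$ be a strict family with support in a fixed compact set and with smooth first derivative. Suppose that $G_t$ tends to zero off the small diagonal as $t\to0$. If $\partial_tG\in\mathcal A$, then $G\in\mathcal A$.*

**Proof.** Choose $G'\in\mathcal A$ with $\partial_tG'=\partial_tG$. It has smooth first derivative, since by (2.3) and the Leibniz rule all derivatives of $G'(-,f_2,\dots,f_n)$ have bounded order. So $G-G'$ is independent of $t$, is supported on the diagonal, and has smooth first derivative. Testing against polynomials in a chart shows that its coefficients are smooth. Hence it is local. ∎

### 2.3 Perturbative BV quantization

On a manifold without boundary, let $K\in\operatorname{Sym}^2\mathcal E$ be the kernel of the bulk operator $R_t$ with respect to $\omega$. Put $\Delta=\partial_K$, with BV bracket $\{-,-\}$. By Lemma 2.2, $\mathcal A(\mathcal E)$ is a shifted dg Lie algebra. Its Maurer–Cartan equation is the QME
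$$\mathcal Q(S):=DS+\hbar\Delta S+\tfrac12\{S,S\}=0 .\tag{2.4}$$
For strict $S$, its two components are the QME at scale $t$ and the renormalization group equation.

On a closed manifold with $(Q^{GF})^2=0$, the strict solutions are exactly Costello's theories, modulo constants. Indeed, his effective interactions have smooth first derivative and tend to zero off the diagonal [C2; CG, Chapter 7]. They lie in $\mathcal A$ by Corollary 2.4 and induction on the weight. Conversely, two strict solutions of the flow equation that agree below weight $w$ differ in weight $w$ by a local functional. Costello's bijection between local functionals and systems of effective interactions [C1, Theorem C] realizes every such difference.

A **BV quantization near** a compact set is a solution of (2.4) in germs along that set. This notion depends only on the free theory near the set. A theory on a closed manifold gives such a germ along any compact subset.

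All our $L_\infty$ algebras are complete for the filtration by weight. We use three standard facts about their simplicial sets of Maurer–Cartan elements.

- **(MC1)** A filtered $L_\infty$ morphism whose linear term is a quasi-isomorphism on the associated graded induces a homotopy equivalence [DR, Theorem 1.1].
- **(MC2)** If, in addition, the morphism is linear and surjective on the associated graded, all fibres are nonempty and contractible. This follows from (MC1) and the fibration property [G, Proposition 4.7], applied to the tower of nilpotent quotients.
- **(MC3)** Two solutions lie in the same component if and only if a gauge transformation relates them [DR, Appendix B]. We then call them *equivalent*.

The gauge transformation generated by a strict element $z$ of weight $w$ changes the $dt$-component of a solution by $\pm\partial_tz$, modulo higher weight. By Lemma 2.3 we can choose $z$, weight by weight, so that the result is strict. We call this *strictification*.

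### 2.4 Renormalized Moyal product and Weyl quantization

#### Moyal product

Define $C\in\wedge^2V$ by $(\omega^\partial(v,-)\otimes1)C=Rv$. It is regular, of degree $0$, and $DC=0$. Put
$$\widetilde C=(R\otimes R)C,\qquad F\star G=m\,e^{\frac\hbar2\partial^\times_{\widetilde C}}(F\otimes G).$$
Thus $\widetilde C_t$ is the heat kernel at time $3t$. The two extra heat operators allow the BFV operator to act on distributional states. By Lemma 2.2, $\mathcal A(V)$ is a dg Lie algebra with bracket $\hbar^{-1}[-,-]_\star$. It does not depend on $L$.

**Definition 2.5.** A **renormalized BFV charge** is an element $H\in\mathcal A(V)$ of degree $1$ with
$$\mathcal F(H):=DH+\hbar^{-1}H\star H=0 .$$
Its **conjugates** are its gauge transforms
$$H^g=g\star H\star g^{-1}-\hbar\,Dg\star g^{-1},\qquad g=\exp_\star(J/\hbar),\quad J\in\mathcal A(V),\quad|J|=0 .$$

Every charge has a strict conjugate. For strict $H$, the equation consists of a master equation at each scale and a flow equation:
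$$Q_\partial H_t+\hbar^{-1}H_t\star_tH_t=0,\qquad
\partial_tH_t=-\tfrac12\,m\,\partial^\times_{\widetilde C'_t}\,e^{\frac\hbar2\partial^\times_{\widetilde C_t}}(H_t\otimes H_t).\tag{2.5}$$

#### Weyl quantization

Choose a bundle projection $p_L:V\to L$. Since $R$ preserves $L$, the image of $C$ in $L'\otimes L'$ vanishes. Hence
$$c=\big(p_L\otimes(1-\tfrac12p_L)\big)C\in L\otimes V$$
satisfies $C=c-\sigma c$. Put $\kappa=\frac12(c+\sigma c)$. From $DC=0$ we get
$$D\kappa=Dc=\sigma Dc\in L\otimes L .$$

Let $\bar c\in L\otimes L'$ be the image of $c$. It is the kernel of $R$ on $L$. Define $\gamma:L'\to V$ by $\gamma l'=(\alpha(l',-)\otimes1)c$, so that $\gamma l'\equiv Rl'$ modulo $L$.

The **normal-ordered symbol** of $H$ is $\widehat H=e^{\hbar\partial_{(R\otimes R)\kappa}}H$. The **Weyl quantization** of $H$ acts on $f\in\mathcal O(L')[[\hbar]]$ by
$$(\Omega(H)f)(l')=\Big(e^{\hbar\partial^\times_{\bar c}}(\widehat H\otimes f)\Big)(R\gamma l',\,l').$$
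All kernels in this formula are smooth.

Finally, put $E=e^{\alpha/\hbar}$ and define $q\in\operatorname{Sym}^2(L'^*)$ by
$$\hbar^2\partial_{D\kappa}E=qE .$$
It is closed and has degree $1$. It vanishes if $p_L$ commutes with $Q_\partial$.

**Proposition 2.6.** *We have $\Omega(F)\Omega(G)=\Omega(F\star G)$ and $[D+\hbar^{-1}q,\Omega(H)]=\Omega(DH)$. In particular, $\hbar D+q+\Omega(H)$ squares to zero for every renormalized BFV charge $H$.*

**Proof.** Put
$$F\bullet G=m\,e^{\hbar\partial_c^\times}(F\otimes G),\qquad D'=D-\hbar\partial_{D\kappa}.$$
Since $c=\frac12C+\kappa$, the operator $e^{\hbar\partial_\kappa}$ carries the Moyal product of $C$ to $\bullet$, and carries $D$ to $D'$. Therefore
$$\nu(H):=e^{\hbar\partial_\kappa}R^*H=R^*\widehat H$$
defines a map of dg algebras from $(\star,D)$ to $(\bullet,D')$.

Because $c\in L\otimes V$ and $D\kappa\in L\otimes L$, the functionals vanishing on $L$ form a dg right ideal for $(\bullet,D')$. So the functionals on $L$ form a right dg module, with differential $D'$ and action $f\cdot H=(f\bullet\nu H)|_L$.

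Apply this to $E$, with $l'$ as a parameter. Taylor's formula and the definition of $q$ give
$$E\cdot H=\widehat H(R\gamma l'+Rl)\,E=\Omega(H)E,\qquad(\hbar D'+q)E=0 .\tag{2.6}$$
Operators in $l'$ commute with the right action. Hence
$$\Omega(F)\Omega(G)E=(E\cdot F)\cdot G=\Omega(F\star G)E,$$
$$[D+\hbar^{-1}q,\Omega(H)]E=(D'+\hbar^{-1}q)(E\cdot H)=E\cdot DH=\Omega(DH)E .$$
The Taylor coefficients of $E$ in $l$ span a weakly dense subspace of the polynomial functionals on $L'$. The operators are weakly continuous in each order, so both identities follow. ∎

For strict $H$, the **BFV operator at scale $t$** is the $dt$-free part of $\hbar Q_\partial+q+\Omega(H)$.

## 3 BV-BFV Description on $\mathbb R_{\ge0}\times\Sigma$

### 3.1 The free theory

Put $\eta(x)=\operatorname{erf}(x/2\sqrt t)$. Let $x,y$ be the normal coordinates of two points. We normalize the sign of $\omega^\partial$ so that the heat kernel of $\mathbb R\times\Sigma$ is $\frac12D\eta(y-x)\,C$.

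On the half-cylinder, define the propagator
$$P=\tfrac12\big(\operatorname{sgn}(y-x)-\eta(y-x)\big)C+\big(1-\eta(x+y)\big)\kappa .\tag{3.1}$$
It is the sum of a step function and a smooth kernel:
$$P^{st}=\tfrac12\operatorname{sgn}(y-x)\,C+\kappa,\qquad P^{sm}=-\tfrac12\eta(y-x)\,C-\eta(x+y)\,\kappa .$$
We have $P^{st}=c$ for $x<y$, and $P^{sm}(0,y)=-\eta(y)c$. In particular, $P^{sm}\in\operatorname{Sym}^2\mathcal E_L$.

The BV kernel is
$$K=-DP^{sm}-D\kappa=\tfrac12D\eta(y-x)\,C-D\big((1-\eta(x+y))\kappa\big)\ \in\operatorname{Sym}^2\mathcal E_L .\tag{3.2}$$
It is closed and regular. It is the heat kernel of the cylinder plus an image term concentrated on the boundary.

From now on $\alpha$ and $E$ are also regarded as functionals of $(l',\varphi)\in L'\oplus\mathcal E_L$, through $l=\pi\varphi$. Put $\Delta=\partial_K$. Since $(\pi\otimes\pi)K=-D\kappa$, equation (2.6) gives the free mQME
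$$(\hbar D+\hbar^2\Delta+q)E=0.\tag{3.3}$$

### 3.2 The interacting theory

#### The renormalized mQME

**Definition 3.1.** Let $H\in\mathcal A(V)$ have degree $1$. Let $S$ be a functional of degree $0$ and positive weight on $L'\oplus\mathcal E_L$, and put $\psi=e^{(\alpha+S)/\hbar}$. The **modified quantum master equation** is
$$\mathcal F(H)=0,\qquad\big(\hbar D+\hbar^2\Delta+q+\Omega(H)\big)\psi=0 .\tag{3.4}$$

For strict $H$ and $S$, the $dt$-free part of (3.4) is the mQME at scale $t$. The $dt$-part is the joint renormalization group equation of the charge and the state.

#### Explicit solutions

For $F\in\mathcal O(V)$, let $F(x)=F^{(0)}(x)+dx\,F^{(1)}(x)$ be its extension to $V$-valued forms, evaluated at $x$. With $d$ acting on the point $x$, we have $(d+D)F(x)=(DF)(x)$. Write $\int F=\int F^{(1)}(x)\,dx$.

For $I\in\mathcal A(V)$ of degree $1$, and $g$ as in Definition 2.5, define
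$$\psi(I,g)=e^{\hbar\partial_P}\Big((E\cdot g)\,e^{\int R^*I/\hbar}\Big).\tag{3.5}$$
Self-contractions of a bulk vertex use $\operatorname{sgn}0=0$. The boundary factor $E\cdot g$ has no self-contractions.

Since $P$ is a $0$-form in $x$ and $y$, every bulk vertex needs an external leg. So (3.5) is defined on compactly supported fields. To take germs along $\Sigma$, we multiply the bulk vertex by a compactly supported function $\chi(x)$ equal to $1$ near $0$.

**Lemma 3.2.** *With this cutoff, $\psi(I,g)=e^{(\alpha+S)/\hbar}$ with $S\in\mathcal A(L'\oplus\mathcal E_L)$.*

**Proof.** The functional $S$ is a sum over connected graphs. No edge joins two $\alpha$-vertices, so there are finitely many graphs in each weight.

Each graph is an integral over the normal coordinates $x_i$ of its bulk vertices. The integrand is a graph on $\Sigma$, covered by Lemma 2.2, multiplied by cutoffs and by factors
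$$(\operatorname{sgn}-\eta)(x_j-x_i),\qquad1-\eta(x_i+x_j).$$
These factors decay rapidly in $|x_j-x_i|/\sqrt t$ and $(x_i+x_j)/\sqrt t$, respectively. On each chamber where the $x_i$ are ordered, they keep these bounds under $t\partial_t$ and $\sum_ib(x_i)\partial_{x_i}$. The latter vector field is tangent to the walls, so integrating it by parts produces no boundary terms. This gives (2.3). ∎

The next lemma extends the anomaly computations of [GLL] and [WY, Section 3.2].

**Lemma 3.3.** *For all $I$ and $g$,*
$$\big(\hbar D+\hbar^2\Delta+q+\Omega(I^g)\big)\psi(I,g)=-e^{\hbar\partial_P}\Big((E\cdot g)\,e^{\int R^*I/\hbar}\int R^*\mathcal F(I)\Big).$$

**Proof.** Regard $V$ as the fields constant in $x$. Then $\bullet$ and $D'$ act on bulk functionals, and $F\mapsto F(x)$ is a map of dg algebras.

Put $B=E\cdot g$ and $A(x)=\chi(x)\,(\nu I)(x)$. Define the ordered exponential
$$U_{a,b}=\sum_n\hbar^{-n}\int_{a<x_1<\dots<x_n<b}A^{(1)}(x_1)\bullet\dots\bullet A^{(1)}(x_n)\,dx_1\cdots dx_n .$$
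Performing the contractions with $P^{st}$ first gives
$$\psi=e^{\hbar\partial_{P^{sm}}}(B\bullet U_{0,\infty})\big|_{\mathcal E_L}.$$
By (3.2),
$$(D+\hbar\Delta)\,e^{\hbar\partial_{P^{sm}}}=e^{\hbar\partial_{P^{sm}}}D' .$$

Let $G=(d+D')A+\hbar^{-1}A\bullet A$. Its $dx$-component is
$$G^{(1)}=\partial_xA^{(0)}-D'A^{(1)}+\hbar^{-1}\big(A^{(1)}\bullet A^{(0)}-A^{(0)}\bullet A^{(1)}\big).$$
Since $D'$ is a derivation of $\bullet$,
$$\begin{aligned}\hbar D'U_{0,\infty}
&=\int_0^\infty\Big(\partial_x\big(U_{0,x}\bullet A^{(0)}\bullet U_{x,\infty}\big)-U_{0,x}\bullet G^{(1)}\bullet U_{x,\infty}\Big)dx\\
&=-A^{(0)}(0)\bullet U_{0,\infty}-\int_0^\infty U_{0,x}\bullet G^{(1)}\bullet U_{x,\infty}\,dx .\end{aligned}$$

On $\mathcal E_L$ we have $B\bullet A^{(0)}(0)=B\cdot I$. By (2.6), the terms at $x=0$ add up to
$$\big(\hbar D'+q+\Omega(I^g)\big)B-B\cdot I=E\cdot\big(\hbar Dg+I^g\star g-g\star I\big)=0 .$$

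Where $\chi=1$, we have $G=(\nu\mathcal F(I))(x)$. This proves the formula up to connected graphs with a vertex in the region $\chi\ne1$. Those graphs are negligible near $\Sigma$. On compactly supported fields they tend to zero as that region is translated to infinity, by the Gaussian decay of $P$ and $K$. ∎

**Theorem 3.4.** *The state $\psi(I,g)$ satisfies the mQME with charge $H$ if and only if*
$$\mathcal F(I)=0\qquad\text{and}\qquad H=I^g .$$

**Proof.** Sufficiency follows from Lemma 3.3.

Conversely, assume the mQME. Put $F=\mathcal F(I)$ and $G=H-I^g$. Suppose that $w$ is the lowest weight in which one of them is nonzero. Subtract the formula of Lemma 3.3 from (3.4) and divide by $\psi$. In weight $w$ this gives
$$G_w(R\gamma l'+R\pi\varphi)=\Big(\int R^*F_w\Big)\big(\varphi+(1-\eta)\gamma l'\big).$$
Take $l'=0$ and $\varphi$ supported in the interior. This gives $R^*F_w=0$, and so $F_w=0$ because $e^{-t\square}$ has dense range. The $dt$-free part of $(l',l)\mapsto R\gamma l'+Rl$ also has dense range, so $G_w=0$. In both steps one treats the $dt$-free component first and the $dt$-component second. This contradicts the choice of $w$. ∎

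**Remark 3.5.** Let $\Sigma$ be a point, with $Q_\partial=Q_\partial^{GF}=0$, and let $\ker p_L$ be Lagrangian. Then $R=1$, $q=0$, and $\Omega$ is ordinary Weyl quantization. For $J\in\mathcal O(L)[[\hbar]]$ we have $E\cdot g=e^{(\alpha+J)/\hbar}$.

For $I$ and $J$ independent of $t$, Theorem 3.4 is then the criterion of [WY], with $I=-I^\partial$ because of our sign convention for $\int$. The map $(1-\eta)\gamma$ corresponds to their renormalized splitting. They also allow quadratic classical interactions. Here those can be included after multiplying them by a formal parameter of positive weight.

### 3.3 Classification of bulk theories

On $\mathbb R\times\Sigma$, let $P_0$ be the first term of (3.1). Define $T(I)$ as the germ along $\{0\}\times\Sigma$ of
$$\hbar\log\Big(e^{\hbar\partial_{P_0}}e^{\int\chi R^*I/\hbar}\Big).$$
No polarization enters this definition.

**Theorem 3.6.** *The map $T$ is a homotopy equivalence from the space of renormalized BFV charges to the space of BV quantizations near $\{0\}\times\Sigma$. In particular, every such quantization is equivalent to $T(I)$ for a charge $I$ that is unique up to conjugation.*

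**Proof.** The proofs of Lemmas 3.2 and 3.3 apply on the whole line, with $c=C/2$, $\kappa=0$ and no boundary factor. They show that $T(I)$ is asymptotically local and that, for a parameter $\varepsilon$ of degree $-1$,
$$T\big(I+\varepsilon\mathcal F(I)\big)=T(I)+\varepsilon\,\mathcal Q(T(I)).$$
This holds with coefficients in any graded commutative algebra. So $T$ intertwines the two homological vector fields; that is, its Taylor coefficients form a filtered $L_\infty$ morphism.

On the associated graded, its linear term is $I\mapsto\int R^*I$. By (MC1), Lemma 2.2(b) and Lemma 2.3, it remains to show that $\int$ is a quasi-isomorphism from local functionals on $V$ to germs of local functionals on the cylinder. This is a form of the AKSZ Poincaré lemma [BG], and we include the argument.

Fix the number $n\ge1$ of fields. Let $\mathcal J$ be the complex of local functionals on $\Sigma$ of finitely many $x$-derivatives of $\varphi$ at $x=0$. The Lie derivative along $x\partial_x$ equals $[Q,\iota_{x\partial_x}]$. It is diagonalizable on $\mathcal J$, with kernel $\mathcal O_{loc}(V)$. Hence
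$$\pi^*:\mathcal O_{loc}(V)\to\mathcal J\quad\text{is a quasi-isomorphism.}\tag{3.6}$$

Let $\Omega^\bullet(\mathcal J)$ denote germs at $x=0$ of $\mathcal J$-valued forms of bounded differential order. The total derivative $\Omega^0(\mathcal J)\to\Omega^1(\mathcal J)$ is injective, and integration identifies its cokernel with the germs of local functionals. Both claims follow by removing the $x$-derivatives from the first argument through integration by parts, and then symmetrizing. So integration is a quasi-isomorphism from the total complex $\Omega^\bullet(\mathcal J)$.

The cochain map $\Omega^\bullet(\mathcal O_{loc}(V))\to\Omega^\bullet(\mathcal J)$, $F\mapsto F(x)$, is a quasi-isomorphism, by (3.6) and the filtration by form degree. The ordinary Poincaré lemma in $x$ finishes the proof. ∎

## 4 BV-BFV Description on a Compact Manifold

#### The BV kernel and the bulk QME

Let $\widehat K$ be the heat kernel of $\widehat M$, cut off near the diagonal. Patch it with (3.2) to obtain a regular kernel $K_1\in\operatorname{Sym}^2\mathcal E_L$ that equals (3.2) near $\Sigma\times\Sigma$. The two kernels agree on the overlap up to negligible terms. So $DK_1=a_t+dt\,b_t$ is negligible and vanishes near $\Sigma\times\Sigma$. Put
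$$K=K_1-\int_0^tb_\tau\,d\tau,\qquad\Delta=\partial_K .$$
Then $DK=0$, and (3.3) holds on $M$.

By Lemma 2.2, $\mathcal A_\partial(\mathcal E_L)$ is an ideal of $\mathcal A(\mathcal E_L)$. Put
$$\mathfrak b=\mathcal A(\mathcal E_L)/\mathcal A_\partial(\mathcal E_L).$$
An element $S^b\in\mathcal A(\mathcal E_L)$ of degree $0$ satisfies the **bulk QME** if $\mathcal Q(S^b)=0$ in $\mathfrak b$. In other words, its anomaly is concentrated on the boundary.

Every BV quantization near $M\subset\widehat M$ gives a solution. To see this, let $\lambda_t=\lambda(x/\sqrt t)$, where $\lambda=0$ on $(-\infty,\frac14]$ and $\lambda=1$ on $[\frac12,\infty)$, and extend $\lambda_t$ by $1$ to the interior. Send $F$ to its *restriction* $F(\lambda_t\varphi)$.

Restriction commutes with $D$, $\Delta$ and the bracket up to two kinds of graphs: those with an edge $K-\widehat K$, and those with a point in the region $x\le\sqrt t$. Their external points lie in $M$, so the estimate of Lemma 2.2(a) puts both kinds in $\mathcal A_\partial$. Thus restriction is a map of dg Lie algebras to $\mathfrak b$.

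#### Existence and uniqueness

**Theorem 4.1.** *Let $S^b\in\mathcal A(\mathcal E_L)$ be strict of degree $0$. Call a solution $(H,S)$ of the mQME a completion of $S^b$ if $S-S^b\in\mathcal A_\partial(L'\oplus\mathcal E_L)$.*

1. *A completion exists if and only if $S^b$ satisfies the bulk QME. The space of completions is then contractible.*
2. *In that case, the charges of the completions form exactly one conjugacy class. Every strict charge in this class belongs to a completion with $S$ strict.*
3. *Suppose $S^b$ is the restriction of a BV quantization near $M$. By Theorem 3.6, write its germ along $\Sigma$ as $T(I)$, up to equivalence. Then this class is the class of $I$.*

**Proof.** *Step 1: the mQME is a Maurer–Cartan equation.* By Proposition 2.6, the states form a dg module over $\mathcal A(V)$, with differential $D+\hbar\Delta+\hbar^{-1}q$ and action $\hbar^{-1}\Omega$. Equation (3.4) is the Maurer–Cartan equation of the semidirect product. By (3.3), the corresponding homological vector field vanishes at $(H,\psi)=(0,E)$.

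In the coordinates $(H,S)$, this vector field has components
$$\mathcal F(H),\qquad\mathcal Q(S)+\{\alpha,S\}+\psi^{-1}\Omega(H)\psi .\tag{4.1}$$
The last term is a sum of connected graphs with one $H$-vertex, finitely many in each weight. By Lemma 2.2, the Taylor coefficients of (4.1) define a filtered $L_\infty$ algebra $\mathfrak g$ on
$$\mathcal A(V)\oplus\mathcal A(L'\oplus\mathcal E_L).$$

The last two terms of (4.1) are concentrated on the boundary. So $(H,S)\mapsto S\bmod\mathcal A_\partial$ is a linear surjective morphism $\mathfrak g\to\mathfrak b$. When $S^b$ satisfies the bulk QME, the space of completions is by definition the fibre over $S^b$. When it does not, there is no completion.

*Step 2: the kernel is acyclic.* The kernel is $\mathcal A(V)\oplus\mathcal A_\partial(L'\oplus\mathcal E_L)$. Loops raise the weight. By (2.6), the differential on the associated graded is therefore, up to the signs of a mapping cone,
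$$(H,S)\longmapsto\big(DH,\ DS+\{\alpha,S\}+H(R\gamma l'+R\pi\varphi)\big).$$

Filter $H$ by its order of vanishing along $L$, and $S$ by its degree in $l'$. This filtration is finite in each weight, and $\{\alpha,-\}$ raises it. The new associated graded is the cone of
$$\mathcal A(L'\oplus L)\to\mathcal A_\partial(L'\oplus\mathcal E_L),\qquad F\mapsto F(R^2l',R\pi\varphi),\tag{4.2}$$
with differential $D$ on both sides.

By Lemma 2.2(b), the map (4.2) is homotopic to $\pi^*$. By Lemma 2.3, we may replace its source by local functionals and its target by boundary local functionals. There $\pi^*$ is a quasi-isomorphism by the proof of (3.6), since $\iota_{x\partial_x}$ preserves $\mathcal E_L$. So the cone is acyclic in each degree in $l'$. Now (MC2) proves assertion 1.

*Step 3: the charges.* The space of completions is connected, so their charges are conjugate by (MC3). Conversely, if $(H,\psi)$ is a completion, so is its gauge transform $(H^g,\Omega(g)\psi)$.

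Suppose $H$ is strict. The $dt$-component of $S$ lies in $\mathcal A_\partial$. The gauge transformation generated by a strict $z\in\mathcal A_\partial(L'\oplus\mathcal E_L)$ fixes $H$. It changes this $dt$-component by $\pm\partial_tz$, modulo terms of higher weight or higher degree in $l'$. By Lemma 2.3(b) we can remove the $dt$-component inductively. This proves assertion 2.

*Step 4: identification.* Steps 1 and 2 apply unchanged when $S$ is replaced by its germ along $\Sigma$. By (MC1), two solutions of the mQME near $\Sigma$ therefore have conjugate charges whenever their images in germs of $\mathfrak b$ are equivalent.

One such solution is the germ of a completion $(H,S)$. Another is the germ of $(I,\psi(I,1))$, by Lemmas 3.2 and 3.3. In the second, graphs with an $\alpha$-vertex or an image term are concentrated on the boundary. The remaining graphs agree with the restriction of $T(I)$ modulo $\mathcal A_\partial$. So the two images are equivalent, and $H$ is conjugate to $I$. ∎

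By assertion 3, the class of the charge depends only on the bulk theory near $\Sigma$. It is the same for all polarizations compatible with the gauge fixing.

#### The classical limit

**Proposition 4.2.** *In Theorem 4.1(3), suppose that the quantization is strict and that, modulo $\hbar$, it tends to $\int I_{cl}$ near $\Sigma$ as $t\to0$. Here $I_{cl}$ is a local solution of the classical master equation on $V$. Then there is a strict completion with $H_t\to I_{cl}$ modulo $\hbar$.*

**Proof.** Work modulo $\hbar$, so that only trees occur. Call a family in $\mathcal A$ *continuous* if its first derivative, viewed as a multilinear operator on smooth sections, extends continuously to $t=0$. We require this of the $dt$-component too.

Heat operators are continuous at $t=0$, so brackets preserve continuous families. So does $\int_0^t$, by Corollary 2.4.

Solve the flow equation in (2.5) recursively with $\int_0^t$. This gives a strict continuous $I_0$ with limit $I_{cl}$. Its curvature $\mathcal F(I_0)$ is strict and tends to zero. By the Bianchi identity, the lowest weight term of the curvature is independent of $t$. Hence the curvature vanishes.

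Each edge of $T(I_0)$ acts by $R$ along $\Sigma$, and along $\mathbb R$ by convolution with a function of $L^1$-norm $O(\sqrt t)$. So $T(I_0)$ is continuous, with limit $\int I_{cl}$ near $\Sigma$. Strictification using $\int_0^t$ does not change this limit.

Two strict solutions with the same limit have the same germ, because their lowest weight difference has negligible $t$-derivative and tends to zero. Thus $T(I_0)$ and $T(I)$ are equivalent modulo $\hbar$.

Theorem 3.6 holds modulo $\hbar$, with the same proof. So a conjugate of $I$ equals $I_0$ modulo $\hbar$. Strictify it by gauge transformations divisible by $\hbar$, and apply Theorem 4.1(2). ∎

**Example 4.3 (Cotangent theories).** Let $\mathcal L$ be a complex with a gauge-fixing operator as in Section 2.1, both of product form on the collar. Then $\mathcal E=\mathcal L\oplus\mathcal L^![-1]$ satisfies our hypotheses, and either summand gives a polarization. This includes the free parts of BF theory and of the Poisson sigma model. It also includes topological-holomorphic BF theory on $Y\times X$, where $Y$ is compact and oriented with boundary and $X$ is a closed complex manifold. For any local interaction, every quantization near $M$ has a BV-BFV completion.

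**Example 4.4 (Chern–Simons theory in the holomorphic polarization).** Let $M$ be a compact oriented $3$-manifold with a complex structure on $\Sigma$. Let $\mathfrak k$ be a complex Lie algebra with a nondegenerate invariant symmetric form. Take
$$\mathcal E=\Omega^\bullet(M)\otimes\mathfrak k[1],\qquad L=\Omega^{1,\bullet}(\Sigma)\otimes\mathfrak k[1].$$
The de Rham differential preserves $L$, but not the complement $\Omega^{0,\bullet}\otimes\mathfrak k[1]$.

Give the double of $M$ a metric that is a product near $\Sigma$ and Kähler on $\Sigma$. Put
$$Q^{GF}=d^*+\beta(x)\,(\bar\partial^*-\partial^*),$$
where $\beta$ is supported in the product region and equals $1$ on a two-sided collar. By the Kähler identities, $[d,Q^{GF}]$ is a generalized Laplacian. Its boundary part $Q_\partial^{GF}=2\bar\partial^*$ preserves $L$.

Costello proved that Chern–Simons theory on a closed oriented manifold has a quantization modulo constants in the gauge $d^*$ [C1]. We transport it to our gauge. Let $R^0,R^1$ be the bulk operators (2.1) for the two gauges, at scale $t$. Then $1-R^i=[D,\Phi^i]$, where $-\Phi^i$ is the integral of the $ds$-component of (2.1) over $[0,t]$. Hence
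$$R^1-R^0=[D,\ R^1\Phi^0-\Phi^1R^0].$$

By Lemma 2.2(b), it follows that $K^1-K^0=D\Pi$ for a regular symmetric kernel $\Pi$. The map $S\mapsto\hbar\log(e^{-\hbar\partial_\Pi}e^{S/\hbar})$ carries solutions of (2.4) for $K^0$ to solutions for $K^1$. As an operator, $\Pi$ tends to zero at $t=0$. So the result can be strictified as in Proposition 4.2, without changing its classical limit.

Theorem 4.1 and Proposition 4.2 now give a strict solution of the mQME on $M$, to all orders in $\hbar$. Its charge has classical limit $\frac16\int_\Sigma\langle A,[A,A]\rangle$, up to the orientation sign.

## 5 Back to BV Quantization with a Boundary Condition

Theorem 4.1 shows that the mQME has no obstruction beyond the bulk QME. Imposing the boundary condition $L$ can be obstructed, and the charge detects exactly when this happens.

**Theorem 5.1.** *Let $S^b$ be a strict solution of the bulk QME. The following are equivalent.*

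1. *There is a strict $S_0\in\mathcal A(\mathcal E_L)$ with $\mathcal Q(S_0)=0$ and $S_0-S^b\in\mathcal A_\partial(\mathcal E_L)$.*
2. *The conjugacy class of Theorem 4.1 contains a charge $H$ with $\widehat H|_L=0$.*

**Proof.** Since $\bar c\in L\otimes L'$, the value of $\Omega(H)\psi$ at $l'=0$ depends on $H$ only through $\widehat H|_L$. Also, $q$ vanishes at $l'=0$.

Assume (2), and choose a completion $(H,S)$ with $\widehat H|_L=0$. Setting $l'=0$ in (3.4) gives $\mathcal Q(S|_{l'=0})=0$. Strictification inside $\mathcal A_\partial$, by Lemma 2.3(b), gives (1).

For the converse, note that $\widehat H|_L=0$ is equivalent to $1\cdot H=0$, because $e^{-t\square}$ has dense range on $L$. This condition is preserved by $D$ and by commutators. So the pairs $(H,S)$ satisfying it form an $L_\infty$ subalgebra $\mathfrak g'\subset\mathfrak g$. By the first paragraph,
$$\mathfrak g'\to\mathcal A(\mathcal E_L),\qquad(H,S)\mapsto S|_{l'=0},$$
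is a linear surjective morphism.

Filter its kernel as in Step 2 of the proof of Theorem 4.1. The associated graded is the part of the cone of (4.2) of positive degree in $l'$, which is acyclic. By (MC2), $S_0$ lifts to a solution in $\mathfrak g'$. This is a completion of $S^b$ with $\widehat H|_L=0$. ∎

In the situation of Remark 3.5, the condition $\widehat{I^g}|_L=0$ reads $e^{J/\hbar}\cdot I=0$. This is the criterion of [WY, Section 5].
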